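\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{Anomaly sum rule predictions for $Z'$ boson\\
within LEP data sets of lepton processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anomaly cancellation is used to turn the muon and tau data into new
measurements of the two $Z'$ couplings that enter the Bhabha process.
The method covers any number of heavy Abelian bosons with arbitrary
lepton charges and no coupling to baryon number. The two-parameter fit
gives $\bar v_e^2<1.2\times10^{-4}$ and $\bar a^2<3.2\times10^{-6}$, each
at 95\% CL. The one-parameter LEP2 Bhabha limit is $1.4\times10^{-4}$,
and the $W$ mass alone gives $4.6\times10^{-6}$. If the Bhabha input is
taken from a global fit instead, the first limit moves from
$0.33\times10^{-4}$ to $0.31\times10^{-4}$. The results are compared with
the neural network estimate, whose central value is excluded.
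\end{abstract}

\section{Introduction}

An extra $U(1)$ factor, and with it a massive neutral $Z'$ boson, is
common in extensions of the standard model (SM) \cite{Leike}. When the
boson couples to quarks, the LHC dilepton searches exclude it up to
several TeV in the usual models \cite{ATLAS}. When it couples only to
leptons, it can still be near 1 TeV, and its coupling to electrons is
limited best by LEP2 \cite{Buras,Dasgupta}.

A model-independent way to treat the LEP data was developed by Gulov and
Skalozub \cite{GS}. They showed that renormalizability leaves two
couplings in the Bhabha process: the vector coupling $\bar v_e$ and a
universal axial-vector coupling $\bar a$. Buryk and Skalozub \cite{BS}
shortened the experimental error bars with a neural network (NN) and
reported, at 95\% CL,
\begin{equation}
\bar v_e^2=(2.4\pm1.99)\times10^{-4},\qquad
\bar a^2\le1.1\times10^{-4},
\label{old}
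\end{equation}
together with the mass range $0.53$--$1.05$ TeV.

Later results are more restrictive. The final LEP2 combination
\cite{LEP2} limits the vector four-electron interaction, which gives
$\bar v_e^2<1.42\times10^{-4}$ for $\bar a=0$. The global fits of
Refs.~\cite{FM,FGM} use the same Bhabha data and imply
$\bar v_e^2<0.33\times10^{-4}$. The axial-vector coupling produces
$Z$--$Z'$ mixing, which is known to raise the $W$ mass \cite{Leike}. With
the 2026 average \cite{Gfitter} this implies $\bar a^2<4.6\times10^{-6}$.
We derive these three reference values below by one prescription. The LHC
limits on $\bar a^2$ \cite{GPPS} can be stronger, but they depend on the
mass and width of the boson.

None of the three values gains from the muon and tau data, because every
lepton brings its own unknown vector coupling. Our aim is to remove these
unknowns by one more condition of renormalizability, the cancellation of
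gauge anomalies. The condition is well known. It underlies the $L_i-L_j$
models \cite{He} and the non-universal models of Ref.~\cite{Salvioni},
where limits were derived for chosen charges. What is new here, to our
knowledge, is its use as a pair of sum rules for measured quantities.
They give limits that hold for all lepton charges at once and are tighter
than the three values above.

\section{Sum rule (SR) predictions}

The Bhabha data alone cannot be made more precise by filtering, as we
show at the end of this section. We add information in two steps. First,
we derive two SRs. Second, we combine them with the published data at the
$Z$ pole and at LEP2.

We assume one Higgs doublet $\phi$, flavor-diagonal $Z'$ couplings, and
no contribution of new fermions to the $SU(2)^2\times\tilde U(1)$
anomaly. Singlet and vector-like fermions are allowed. After the kinetic
terms are diagonalized, each boson couples to a current
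\begin{equation}
J^\mu=\sum_f x_f\,\bar f\gamma^\mu f
 +x_\phi\, i\left[\phi^\dagger D^\mu\phi-(D^\mu\phi)^\dagger\phi\right],
\end{equation}
where $f$ runs over the chiral fermions. For a charged lepton $l$ we put
$v_l=x_{l_R}+x_{l_L}$ and $a_l=x_{l_R}-x_{l_L}$. A bar denotes
multiplication by $m_Z/(\sqrt{4\pi}\,m_{Z'})$, as in Ref.~\cite{GS}.

Invariance of the Yukawa terms requires $x_{l_R}=x_{l_L}-x_\phi$,
$x_{u_R}=x_{q_L}+x_\phi$ and $x_{d_R}=x_{q_L}-x_\phi$. These are the
relations of Ref.~\cite{GS}. Quark mixing makes $x_{q_L}$ the same in all
families. The general solution is
\begin{equation}
x=-2aY+bB+\sum_l \ell_lL_l ,
\end{equation}
where $Y=Q-T_3$, $B$ is baryon number and $L_l$ are the lepton numbers.
It gives $a_l=a=-x_\phi$ and $v_l=3a+2\ell_l$. The anomaly is
proportional to the sum over families of $3x_{q_L}+x_{l_L}$, which equals
$3b+\sum_l\ell_l$. Its cancellation therefore means
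\begin{equation}
v_e+v_\mu+v_\tau=9a-6b .
\label{rel}
\end{equation}
We take $b=0$ and return to this point in Sect.~3.

For a purely leptonic boson, $a=b=0$, Eq.~(\ref{rel}) has a second
justification, which holds even if heavy fermions cancel the anomaly.
Below $m_{Z'}$ the kinetic mixing with hypercharge runs at a rate
proportional to $\sum_fY_fx_f=-\sum_lv_l$ \cite{Holdom}. The mixing
generates quark couplings. Hence the boson stays purely leptonic under
one-loop running only if $\sum_lv_l=0$.

At order $m_{Z'}^{-2}$ the data depend on the bilinears
\begin{equation}
A=\sum\bar a^2,\qquad X_l=\sum\bar a\bar v_l,\qquad
V_l=\sum\bar v_e\bar v_l ,
\end{equation}
where the sums run over all $Z'$ bosons. For one boson $A=\bar a^2$ and
$V_e=\bar v_e^2$. For several bosons a limit on $A$ or $V_e$ applies to
each term. We multiply Eq.~(\ref{rel}) by $a$, or by $v_e$, and sum over
the bosons with weights $m_Z^2/(4\pi m_{Z'}^2)$. This gives the two SRs
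\begin{align}
X_e+X_\mu+X_\tau&=9A, \label{sr1}\\
V_e+V_\mu+V_\tau&=9X_e. \label{sr2}
\end{align}

Next we express the observables through the bilinears. Exchange of the
heavy bosons gives ${\cal L}=-\sum J^2/(2m_{Z'}^2)$. After symmetry
breaking the Higgs part of $J_\mu$ is $a\,g_Zv_0^2Z_\mu/2$, with
$v_0=246.2$ GeV and $g_Z=2m_Z/v_0$. Put $k=\pi v_0^2/m_Z^2=22.9$. The
square of the Higgs part lowers $m_Z^2$ by a fraction $\delta\rho$, and
the cross term shifts the chiral $Z$ couplings of the leptons:
\begin{equation}
\delta\rho=4kA,\qquad \delta g_L^l=-k(X_l-A),\qquad
\delta g_R^l=-k(X_l+A).
\end{equation}
At fixed $\alpha$, $G_F$ and $m_Z$ the weak angle obeys
$s_W^2c_W^2\propto(1+\delta\rho)^{-1}$, and $m_W\propto1/s_W$. Thus
$\delta s_W^2=-s_W^2c_W^2\,\delta\rho/(c_W^2-s_W^2)$. The effective angle
of the lepton $l$ is $s_l^2=g_R^l/[2(g_R^l-g_L^l)]$. With $s_W^2=0.2315$
we find
\begin{align}
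\delta m_W&=\frac{2k\,m_Wc_W^2}{c_W^2-s_W^2}\,A
 =5.27\times10^3\,A\ \mbox{GeV},\label{mw}\\
\delta s_l^2&=\delta s_W^2+\delta g_R^l-2s_W^2(\delta g_R^l-\delta g_L^l)
 =-k\,(X_l+1.40\,A).\label{sl}
\end{align}
The square of the fermion part contains the vector interaction
$-(\pi V_l/m_Z^2)(\bar e\gamma^\mu e)(\bar l\gamma_\mu l)/(1+\delta_{el})$.
The VV model of Ref.~\cite{LEP2} has the same form with the coefficient
$\pm4\pi/\Lambda_\pm^2$. Therefore $V_l=\mp4m_Z^2/\Lambda_\pm^2$, and
$V_e>0$ corresponds to $\Lambda_-$.

All limits are set by the LEP prescription, which integrates the
likelihood over the physical half-line. For a Gaussian estimate
$y\pm\sigma$ of a non-negative quantity, the 95\% CL limit is
\begin{equation}
U(y,\sigma)=y+\sigma\,\Phi^{-1}\!\left[1-0.05\,\Phi(y/\sigma)\right],
\label{U}
\end{equation}
where $\Phi$ is the normal distribution function. Since
$U\ge y+1.645\sigma$, the coverage is at least 95\%.

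The data set consists of four parts.
\begin{enumerate}
\item \emph{The $W$ mass.} The measured value is $80.3625\pm0.0077$ GeV
and the SM value is $80.3558\pm0.0061$ GeV \cite{Gfitter}. So
$\delta m_W=6.7\pm9.8$ MeV.

\item \emph{The effective angles, by flavor.} The SM values are
$s_l^2=0.23149\pm0.00006$ and ${\cal A}_l=0.1472$ for the asymmetry
parameter \cite{Gfitter}, and $\delta{\cal A}_l=-7.87\,\delta s_l^2$.
For the electron we use ${\cal A}_e=0.1516\pm0.0021$ from SLD and
$0.1498\pm0.0049$ from tau polarization \cite{LEP1}. We add
$A_{FB}^{b}=0.0996\pm0.0016$ and $A_{FB}^{c}=0.0707\pm0.0035$
\cite{Gfitter}, with $A_{FB}^q=\frac34{\cal A}_e{\cal A}_q$,
${\cal A}_b=0.935$ and ${\cal A}_c=0.668$. The weighted mean is
${\cal A}_e=0.1472\pm0.0014$. For the muon we use the LHCb dimuon result
$s_\mu^2=0.23147\pm0.00050$ \cite{LHCb}. For the tau we use
${\cal A}_\tau=0.1439\pm0.0043$ \cite{LEP1}. The shifts of the quark
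couplings are proportional to $A$ and are negligible in these
extractions. In units of $10^{-4}$,
\begin{equation}
\delta s_e^2=0.0\pm1.8,\quad \delta s_\mu^2=-0.2\pm5.0,\quad
\delta s_\tau^2=4.2\pm5.5 ,
\label{sdata}
\end{equation}
with a common SM error of $0.6$.

\item \emph{The LEP2 VV fits} \cite{LEP2}. For each channel we recover a
Gaussian estimate $y_l\pm\sigma_l$ of $V_l$ from the two published limits
by solving $U(\pm y_l,\sigma_l)=4m_Z^2/\Lambda_\mp^2$. The solutions are
listed in Table~\ref{t1} and are treated as independent.

\item \emph{An alternative Bhabha input.} The global fit \cite{FGM}, as
tabulated in Ref.~\cite{Chiesa}, gives the four-electron coefficients
$C_{ll}=0.17\pm0.06$, $C_{ee}=0.034\pm0.062$ and $C_{le}=-0.037\pm0.036$
TeV$^{-2}$. The correlations are $-0.04$ between the first two and
$-0.54$ between $C_{le}$ and each of them. In our case $C_{ll}$, $C_{ee}$
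and $C_{le}$ are the sums of $-x_{e_L}^2$, $-x_{e_R}^2$ and
$-x_{e_L}x_{e_R}$ divided by $m_{Z'}^2$. Hence, for any $a$,
\begin{equation}
V_e=-\frac{m_Z^2}{4\pi}(C_{ll}+C_{ee}+2C_{le})
 =(-0.86\pm0.35)\times10^{-4}.
\label{glob}
\end{equation}
We use this in place of the first row of Table~\ref{t1}, never together
with it.
\end{enumerate}

\begin{table}[t]
\begin{center}
\caption{LEP2 limits for the VV model and the equivalent Gaussian
estimates.}\label{t1}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
final state & $\Lambda_-$, TeV & $\Lambda_+$, TeV &
$(y_l\pm\sigma_l)\times10^{4}$\\
\hline
$e^+e^-$ & 15.3 & 20.6 & $0.484\pm0.538$\\
$\mu^+\mu^-$ & 16.3 & 18.9 & $0.243\pm0.551$\\
$\tau^+\tau^-$ & 13.8 & 15.8 & $0.314\pm0.778$\\
\hline
\end{tabular}
\end{center}
\end{table}

We begin with the axial-vector coupling. Eq.~(\ref{mw}) gives
\begin{equation}
A=(1.27\pm1.86)\times10^{-6},
\label{AW}
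\end{equation}
and the reference limit $4.6\times10^{-6}$. No single $s_l^2$ measures
$A$, since $X_l$ is unknown. But Eqs.~(\ref{sr1}) and (\ref{sl}) show
that the unknowns cancel in the flavor average:
\begin{equation}
\tfrac13(\delta s_e^2+\delta s_\mu^2+\delta s_\tau^2)=-4.40\,kA=-101\,A .
\end{equation}
The measured average is $(1.33\pm2.61)\times10^{-4}$, so
$A=(-1.32\pm2.59)\times10^{-6}$. Combining this with Eq.~(\ref{AW}) and
neglecting the small correlation of the SM errors, we obtain
\begin{equation}
A=(0.39\pm1.51)\times10^{-6},\qquad \bar a^2<3.2\times10^{-6}.
\label{resA}
\end{equation}

We turn to the vector coupling. The $\chi^2$-function is
\begin{equation}
\chi^2=\sum_l\frac{(y_l-V_l)^2}{\sigma_l^2}
 +\frac{(y_X-X_e)^2}{\sigma_X^2},
\end{equation}
subject to Eq.~(\ref{sr2}). Eqs.~(\ref{sl}), (\ref{sdata}) and
(\ref{AW}) give $y_X\pm\sigma_X=(-1.8\pm8.7)\times10^{-6}$. In the
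one-parameter fit, $a=0$, we set $y_X=\sigma_X=0$ and drop the last term.
Minimizing over $V_\mu$, $V_\tau$ and $X_e$ leaves
\begin{equation}
\chi^2=\frac{(y_e-V_e)^2}{\sigma_e^2}+\frac{(y_s-V_e)^2}{\sigma_s^2},
\end{equation}
where
\begin{equation}
y_s=9y_X-y_\mu-y_\tau,\qquad
\sigma_s^2=81\sigma_X^2+\sigma_\mu^2+\sigma_\tau^2 .
\end{equation}
Thus $y_s$ measures $\bar v_e^2$ without the LEP2 Bhabha data. Its value
is $(-0.56\pm0.95)\times10^{-4}$ in the one-parameter fit and
$(-0.72\pm1.24)\times10^{-4}$ in the two-parameter fit. The minimum of
$\chi^2$ is at
\begin{equation}
\hat V=(1-w)\,y_e+w\,y_s,\qquad w=\sigma^2/\sigma_s^2,\qquad
\sigma^{-2}=\sigma_e^{-2}+\sigma_s^{-2}.
\label{Vhat}
\end{equation}
The estimate $\hat V$ has mean $V_e$ and variance $\sigma^2$ for all
lepton charges. With the LEP2 Bhabha input we find
\begin{align}
\hat V&=(0.233\pm0.468)\times10^{-4},&
\bar v_e^2&<1.08\times10^{-4} & &(a=0),\\
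\hat V&=(0.293\pm0.493)\times10^{-4},&
\bar v_e^2&<1.18\times10^{-4} & &(a\ \mbox{free}).\label{resV}
\end{align}
The weights are $w=0.24$ and $0.16$. With the input (\ref{glob}) we find
$(-0.82\pm0.33)\times10^{-4}$ and $(-0.85\pm0.34)\times10^{-4}$. Both
give $\bar v_e^2<0.31\times10^{-4}$.

Three approximations need comment. First, for $a\ne0$ the VV fits also
respond to $A$ and $X_l$. The response to $A$ has a coefficient of order
one. The $X_l$ are parity odd, so they enter unpolarized cross-sections
only with a factor of order $1-4s_W^2=0.07$. By Eqs.~(\ref{sdata}) and
(\ref{resA}) we estimate these terms at a few times $10^{-6}$, about a
tenth of $\sigma$, and neglect them.

Second, Table~\ref{t1} treats the fits as independent Gaussians. The
lepton-universal LEP2 fit, $\Lambda_-=20.0$ TeV and $\Lambda_+=24.6$ TeV,
provides a check. It corresponds to $(0.21\pm0.35)\times10^{-4}$, while
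the weighted mean of Table~\ref{t1} is $(0.36\pm0.35)\times10^{-4}$. If
the whole difference is assigned equally to the muon and tau entries, the
two limits rise to $1.18\times10^{-4}$ and $1.24\times10^{-4}$. Both stay
below the Bhabha limit.

Third, we used the contact approximation. It can be tested in closed form
for $a=0$, with photon exchange as the SM amplitude, full acceptance and
statistical errors only. Let $\xi=(1-\cos\theta)/2$, $r=s/m_{Z'}^2<1$ and
$\eta=-rv_e^2/(16\pi\alpha)$. Put $\eta_s=\eta/(1-r)$ and
$\eta_t=\eta/(1+r\xi)$. The Bhabha cross-section $d\sigma/d\xi$ is
proportional to
\[
(1-\xi)^2(1-1/\xi+\eta_s+\eta_t)^2+(\eta_t-1/\xi)^2+\xi^2(1+\eta_s)^2 .
\]
To first order in $\eta$ this equals $(2D^2/\xi^2)(1+\delta)$, where
$D=1-\xi+\xi^2$ and
\begin{equation}
\delta=-\frac{\xi}{D}\left[(1-2\xi)\eta_s+(2-\xi)\eta_t\right].
\end{equation}
A contact fit projects $\delta$ on its $r=0$ shape,
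$-3\xi(1-\xi)/D$, with the weight $D^2/\xi^2$. It therefore returns the
true $V_e$ multiplied by
\begin{equation}
\frac{1}{6(1-r)}+\int_0^1\frac{(1-\xi)(2-\xi)}{1+r\xi}\,d\xi
\ \ge\ \frac{1+r}{6}+\frac56-\frac r4=1-\frac{r}{12}.
\end{equation}
The annihilation channels, and hence $y_s$, are multiplied by
$1/(1-r)\ge1+r$. So the mean of $\hat V$ is at least
$V_e[1+r(13w-1)/12]$. This is not less than $V_e$ when $w\ge1/13$, which
holds in both of our one-parameter fits ($w=0.24$ and $0.12$). In this
approximation a finite mass can only strengthen the limit.

It remains to ask whether an NN could do better with the same data. We
show that it cannot, for $a=0$ and Gaussian errors. The binned
cross-sections are linear in $V_l$, so the three $y_l$ are sufficient
statistics. A valid 95\% CL procedure may exclude a true value $V_e=V_0$
with probability at most 5\%, whatever $V_\mu$ and $V_\tau$ are. Take in
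particular
\[
V_\mu=-V_0\,\sigma_\mu^2/\sigma_s^2,\qquad
V_\tau=-V_0\,\sigma_\tau^2/\sigma_s^2 ,
\]
which satisfies Eq.~(\ref{sr2}) and is realized by a single boson. The
log-likelihood ratio of this point to the SM is
$V_0\hat V/\sigma^2+\mbox{const}$. By the Neyman--Pearson lemma, the rule
that excludes $V_0$ most often when the SM is true is
$\hat V<V_0-1.645\sigma$. This rule has error probability 5\% for all
charges, so it is optimal. (This way of bounding confidence intervals is
due to Pratt \cite{Pratt}.) The same argument for the Bhabha data alone
has $\sigma_e$ in place of $\sigma$. Shortening the error bars thus
cannot improve on $\sigma_e$ while keeping the confidence level.

For the mass we adopt the coupling range used in Ref.~\cite{BS}, taking
$v_e^2/(4\pi)=0.01$--$0.03$. Since
$m_{Z'}=m_Z\sqrt{v_e^2/(4\pi\bar v_e^2)}$, Eq.~(\ref{resV}) gives
$m_{Z'}>0.84$--$1.45$ TeV. The input (\ref{glob}) gives
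$m_{Z'}>1.6$--$2.8$ TeV. The coupling limits are collected in
Table~\ref{t2}.

\begin{table}[t]
\begin{center}
\caption{95\% CL results for the $Z'$ couplings. The SR columns assume
$b=0$. The entry marked $*$ assumes $a=0$.}\label{t2}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
 & NN \cite{BS} & without SR & SR, $a=0$ & SR, $a$ free\\
\hline
$\bar v_e^2\times10^4$, LEP2 fit & $2.4\pm1.99$ & $<1.42^{*}$ & $<1.08$ & $<1.18$\\
$\bar v_e^2\times10^4$, global fit & -- & $<0.33$ & $<0.31$ & $<0.31$\\
$\bar a^2\times10^6$ & $\le110$ & $<4.6$ & -- & $<3.2$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Discussion}

Table~\ref{t2} shows that the SRs tighten the limit on each coupling.
Compared with Eq.~(\ref{old}), the upper bound on $\bar v_e^2$ is smaller
by a factor of 3.7, or 14 with the global fit. The bound on $\bar a^2$ is
smaller by a factor of 34. The central value in Eq.~(\ref{old}) lies
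$4.3\sigma$ above the estimate (\ref{resV}). For $a=0$ the muon and tau
data reject it at $3.1\sigma$ with no use of the Bhabha process.

Most of these factors come from data that appeared after
Ref.~\cite{BS}. The gain due to the SRs is moderate. It is 30\% for
$\bar a^2$ and 17--24\% for $\bar v_e^2$ with the LEP2 fit, but only
5--8\% with the global fit. Part of it reflects the central values: the
standard deviations fall by 19\%, 8--13\% and 4--6\%, respectively. The
two Bhabha inputs differ noticeably although they rest on the same
measurements. We have not resolved this difference, and we quote the
weaker result as the main one.

The gain is conditional on Eq.~(\ref{rel}) with $b=0$. This class
contains the anomaly-free leptonic bosons, for which the LEP2 limit
matters most. For $b\ne0$ the mean of $\hat V$ becomes
$V_e+6w\sum\bar v_e\bar b$. The limit on $\bar v_e^2$ then remains valid
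if this sum is non-negative. Otherwise it must be raised by at most
$6w|\sum\bar v_e\bar b|$, a product that the LHC dilepton searches probe
directly. For a model with fixed charges, such as $L_e-L_\mu$, a
dedicated fit can be stronger than our charge-independent limit.

In summary, anomaly cancellation lets the muon and tau data measure both
couplings of the Bhabha process. The resulting limits,
$\bar v_e^2<1.2\times10^{-4}$ and $\bar a^2<3.2\times10^{-6}$, hold for
any number of $Z'$ bosons of the class considered and for any lepton
charges. The data show no sign of such a boson.

\end{document}
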